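# The holonomy of arithmetic connections is free

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Buium's arithmetic differential geometry, a connection is a family of Frobenius lifts on $GL_n$, and curvature measures their failure to commute. We determine all relations among these lifts. For the Levi-Civita connection of Buium and Miller there are none, for every metric outside one exceptional family in rank two. The kernel of each curvature operator is exactly the ring of $SO(q)$-invariants, so a single curvature operator determines the metric $q$ up to a scalar. We deduce a Chern–Weil isomorphism, and we prove the non-vanishing of Lie characteristic classes expected by Buium and Miller. We also determine the holonomy algebra of $\operatorname{Spec}\mathbb Z$ for the Chern connection of every split form. This settles the open cases of ranks two and three.

## 1. Introduction

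### 1.1. Previous results

The central claim of arithmetic differential geometry [B2] is that the integers are curved. It has been supported by non-vanishing theorems of two kinds.

*At one prime.* Buium [B3] and Buium–Miller [BM1, BM2] constructed Levi-Civita connections and computed their curvature at the identity, modulo the maximal ideal. Buium and Miller deduced that their characteristic classes are non-zero for abelian Weil monoids and sufficiently general metrics. Their curvature tensor vanishes for the identity metric, for example, and then gives no information. They expected their universal Lie class to be non-zero for every Weil monoid of size at least two [BM2, §2.3]. They also proposed developing an arithmetic Chern–Weil theory.

*Across primes.* For the Chern connection [BD] of a split form, Barrett and Buium [BB] proved that the curvature is non-zero in ranks $n\ge4$. They also proved the non-vanishing of certain triple commutators. The symmetric cases $n=2,3$ were left open; see also [B1]. The holonomy algebra, spanned by all iterated commutators, is studied in [B2]. To my knowledge its structure had not been determined in any curved case.

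We describe the whole algebra generated by the connection in both settings.

Throughout, $x$ is an $n\times n$ matrix of indeterminates, $M^{(m)}=(M_{ij}^m)$, and $M\circ M'$ is the entrywise product. All primes are odd.

### 1.2. The Levi-Civita connection

We recall the setting of [BM2]. Let $O=R_\pi$ be the ring of integers of the completed maximal unramified extension of a finite Galois extension of $\mathbb Q_p$. It has uniformizer $\pi$ and residue field $\mathbb F=\overline{\mathbb F}_p$. Let $\mathcal A$ be the $p$-adic completion of $O[x,\det(x)^{-1}]$.

Fix a *Weil monoid* $\mathfrak D=\bigsqcup_{s\in c\mathbb N}\mathfrak D_s$ of size $n\ge2$. This is a graded monoid of continuous automorphisms of $O$, in which $\mathfrak D_s$ consists of $n$ automorphisms inducing the $p^s$-th power map on $\mathbb F$. We label them $a=(s,i)$ with $1\le i\le n$.

For each $s$, fix a symmetric matrix $q_s\in GL_n(O)$ and a *torsion symbol* $(L^k_{ij})$. The latter is a family of restricted power series over $O$, antisymmetric in $i,j$. By [BM1, Theorem 1.1], there are unique continuous ring endomorphisms $\nabla_a$ of $\mathcal A$ extending the automorphisms $a=(s,i)$ and satisfying

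$$\nabla_a(x)=x^{(p^s)}\Lambda_i,\qquad \Lambda_i\equiv1 \pmod\pi,$$

$$\nabla_a(x^tq_sx)=(x^tq_sx)^{(p^s)},\tag{1}$$

$$(\Lambda_i-1)_{kj}-(\Lambda_j-1)_{ki}=\pi L^k_{ij}(\Lambda_1,\dots,\Lambda_n).\tag{2}$$

They form the *graded Levi-Civita connection*. Its curvature operators are

$$\mathcal S(a,b)=\nabla_a\nabla_b-\nabla_{ab},\qquad \mathcal R(a,b)=\mathcal S(a,b)-\mathcal S(b,a).$$

Let $\mathfrak l$ be the ring without unit generated by the $\nabla_a$. In [BM2] it is called the Atiyah extension attached to $\nabla$.

Call a symmetric $q\in GL_n(O)$ **admissible** if $n\ge3$, or if $n=2$ and some diagonal entry of $q$ is a unit. Let $\mathcal A^{SO(q)}$ be the ring of $f\in\mathcal A$ such that $f(gx)=f(x)$ for all $g\in SO(q)(O)$.

**Theorem A.** *Let $q$ be admissible and let $q_s=\lambda_sq$ with $\lambda_s\in O^\times$. The Weil monoid and the torsion symbols are arbitrary.*

1. *The $\nabla_a$, for $a\in\mathfrak D$, freely generate a free monoid, and $\mathfrak l$ is the free associative ring on them.*
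2. *Suppose all $\lambda_s=1$. Then for all $a\ne b$,*
$$\ker\mathcal R(a,b)=\mathcal A^{SO(q)}.$$
*Any two distinct words in the $\nabla_a$ with the same restriction to $O$ agree exactly on $\mathcal A^{SO(q)}$.*
3. *Under the hypothesis of part 2, any one operator $\mathcal R(a,b)$ with $a\neq b$ determines $q$ up to a scalar.*

Both choices of higher-degree metrics proposed in [BM2, §4.2] have the form $\lambda_sq$. The proof uses only the degrees occurring in the words concerned. Thus the lifts of degree $c$ generate a free monoid whenever $q_c$ is admissible, whatever the other metrics are. Admissibility cannot be dropped (Example 5).

Part 2 is the analogue of the statement that the holonomy group is the full special orthogonal group. In this sense, for $n\geq3$ no arithmetic metric is flat or has special holonomy.

### 1.3. Characteristic classes

Put $\mathfrak d=\mathbb Z[\mathfrak D]$, and let $\mathfrak n$ be the kernel of the restriction map $\mathfrak l\to\mathfrak d$. The extension

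$$0\to\mathfrak n/\mathfrak n^2\to\mathfrak l/\mathfrak n^2\to\mathfrak d\to0$$

has a Hochschild class $h_\nabla$, represented by $\mathcal S$, and a Lie class $\kappa_\nabla$, represented by $\mathcal R$. Replacing $\mathfrak l$ by the free ring on $\mathfrak D_c$ gives the universal Lie class $\kappa_{\mathfrak D}$ of [BM2].

**Theorem B.**

1. *For every Weil monoid of size $n\ge2$, the class $\kappa_{\mathfrak D}$ has infinite order. So do $\kappa_\nabla$ and $h_\nabla$ whenever $q_c$ is admissible.*
2. *(Chern–Weil isomorphism.) Assume the hypotheses of Theorem A(1). For every $m\ge1$ and every $\mathfrak d$-bimodule $V$, the rule*
$$\tau\longmapsto\Big[(a_1,\dots,a_{2m})\mapsto\tau\big(\mathcal S(a_1,a_2)\cdots\mathcal S(a_{2m-1},a_{2m})\big)\Big]$$
*is a bijection from bimodule maps $\mathfrak n^m/\mathfrak n^{m+1}\to V$ to Hochschild $2m$-cocycles of $\mathfrak d$ with values in $V$.*

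In particular, suppose $\mathfrak D$ maps to a Galois group. Then every Galois cocycle of positive even degree, pulled back to $\mathfrak D$, is uniquely an equivariant polynomial in the curvature. This applies, for instance, to a fundamental cocycle of local class field theory. It is a universal property, not a new reciprocity law. Theorem A also shows that the extension $\mathfrak l\to\mathfrak d$ is independent of $q$. So the characteristic classes forget the metric, although the curvature operators remember it.

### 1.4. The holonomy of $\operatorname{Spec}\mathbb Z$

Let $A=\mathbb Z[1/N_0,\zeta_N]$ with $N_0$ even, and consider primes $p\nmid N_0N$. Let $q\in GL_n(A)$ satisfy $q^t=\varepsilon q$ with $\varepsilon=\pm1$. Assume that $q$ is **monomial**: each row has exactly one non-zero entry, and that entry is a root of unity. This includes the identity and all the split orthogonal and symplectic forms of [BB].

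Put $y=x^tqx$. By [BB], the Chern connection acts on $A[[x-1]]$ through the continuous ring endomorphisms

$$\phi_p(\zeta_N)=\zeta_N^p,\qquad \phi_p(x)=x^{(p)}\Big(\big(x^{(p)t}q^{(p)}x^{(p)}\big)^{-1}y^{(p)}\Big)^{1/2}.\tag{3}$$

The square root is given by the binomial series. The curvature operators are $[\phi_p,\phi_\ell]/p\ell$.

**Theorem C.** *If $n=1$, or if $n=2$ and $q$ is antidiagonal, the $\phi_p$ commute. In all other cases:*

1. *The $\phi_p$ generate a free associative ring. Hence the holonomy algebra is the derived algebra of the free Lie algebra on the primes.*
2. *Two distinct words in the $\phi_p$ that are rearrangements of each other agree exactly on $A[[y-q]]$. In particular, $\ker[\phi_p,\phi_\ell]=A[[y-q]]$ for $p\ne\ell$.*

Thus the split symmetric form is flat in rank two and has free holonomy in rank three. I do not treat non-monomial forms across primes.

### 1.5. Methods

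Theorem A is proved by a ping-pong argument for the divided Frobenius on differential forms, an operator familiar from the theory of the Cartier isomorphism [DI]. Given freeness, Theorem B(2) follows from Cuntz and Quillen's description of the universal extension [CQ]. The leading-order computation for Theorem C extends the one made in [BB] for words of lengths two and three.

## 2. The divided Frobenius on vertical forms

In §§2–4 we assume the hypotheses of Theorem A and put $y=x^tqx$.

Let $\Omega=\bigoplus\mathcal A\,dx_{kj}$ be the module of continuous differentials over $O$. The entries of $\theta=x^tq\,dx$ form a basis of $\Omega$. Let $\Omega'$ be the submodule spanned by the entries of $dy=\theta+\theta^t$. Then $\Omega/\Omega'$ is free on the $\theta_{kj}$ with $k<j$.

**Lemma 1.** *If $df\in\Omega'$, then $f\in\mathcal A^{SO(q)}$.*

*Proof.* Fix $x_0\in GL_n(O)$. On the $p$-adic completion of $SO(q)$, consider $h(g)=f(gx_0)-f(x_0)$. Since $y$ is constant on orbits, $dh=0$. Since $O$ has characteristic zero and $h(1)=0$, the Taylor series of $h$ at $1$ vanishes.

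If $h\ne0$, divide it by the largest possible power of $\pi$ and reduce. This gives a non-zero function with zero Taylor series on the smooth connected group $SO(q)_{\mathbb F}$, which is impossible. So $h=0$. Finally, elements of $\mathcal A$ are determined by their values on $GL_n(O)$, because $\mathbb F$ is infinite. ∎

Put

$$K=\mathbb F(x),\qquad W=K\otimes_{\mathcal A}(\Omega/\Omega').$$

In formulas over $K$, we also write $q$ for its reduction. For $M,C\in\operatorname{Mat}_n(K)$, define elements of $W$ by

$$[M]=\sum M_{kj}\theta_{kj},\qquad \langle C\rangle=\sum C_{kj}\frac{dx_{kj}}{x_{kj}}.$$

Then $[M]=\langle(qxM)\circ x\rangle$, and $[M]=0$ if and only if $M$ is symmetric.

Let $\mathfrak m_i\subset\operatorname{Mat}_n(K)$ be the space of matrices $M$ such that

- every row of $M$ sums to zero, and
- deleting row $i$ and column $i$ leaves an antisymmetric matrix.

This space has dimension $n(n-1)/2$ and contains no non-zero symmetric matrix. Hence $M\mapsto[M]$ is an isomorphism $\mathfrak m_i\to W$.

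Let $\nabla_a$ act on $\Omega$ by $f\,dg\mapsto\nabla_a(f)\,d\nabla_a(g)$.

**Lemma 2.** *Let $a=(s,i)$ and $P=p^s$. Then $\nabla_a\Omega\subset P\Omega$ and $\nabla_a\Omega'\subset P\Omega'$. So $P^{-1}\nabla_a$ induces an additive map $T_a:W\to W$ with $T_a(f\alpha)=f^PT_a(\alpha)$. For $M\in\mathfrak m_i$,*

$$T_a[M]=\big\langle((qxM)\circ x)^{(P)}\big\rangle.\tag{4}$$

*Proof.* Put $X=x^{(P)}$ and $A_i=X^ta(q)X$. Equation (1) says that

$$\nabla_a(y)=\Lambda_i^tA_i\Lambda_i=\mu_iy^{(P)},\qquad \mu_i=\lambda_s^P/a(\lambda_s)\equiv1\pmod\pi.$$

This gives $\nabla_a\Omega'\subset P\Omega'$. The forms $dX$, $dA_i$ and $d(y^{(P)})$ are divisible by $P$. The reductions of $A_i$ and $dA_i/P$ do not depend on $i$.

Let $(\varpi)$ be the smallest ideal of $O$ that contains $P$ and is such that every $d\Lambda_i$ is divisible by $\varpi$. Let $\gamma_i$ be the reduction of $A_i\,d\Lambda_i/\varpi$. Differentiate the last display and (2), divide by $\varpi$, and reduce. The torsion term disappears because of its factor $\pi$. We obtain

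$$\gamma_i+\gamma_i^t=H,\qquad(\gamma_i)_{kj}=(\gamma_j)_{ki}.$$

Here $H$ is symmetric and independent of $i$, and $H=0$ if $(\varpi)\ne(P)$. The usual Christoffel computation gives

$$2(\gamma_i)_{kj}=H_{kj}+H_{ik}-H_{ij}.$$

If $(\varpi)\ne(P)$, then all $\gamma_i$ vanish, contradicting minimality. So we may take $\varpi=P$. Therefore $\nabla_a\Omega\subset P\Omega$, and

$$P^{-1}\nabla_a\theta\equiv X^tq^{(P)}\frac{dX}{P}+\gamma_i\pmod\pi.$$

Pairing the first summand entrywise with $M^{(P)}$ gives the right side of (4). For the second summand, write

$$2(\gamma_i)_{kj}=(H_{kj}-H_{ik}-H_{ij}+H_{ii})+(2H_{ik}-H_{ii}).$$

The first bracket is symmetric in $k,j$ and vanishes when $k=i$ or $j=i$. The second is independent of $j$. Both therefore pair to zero with $M^{(P)}\in\mathfrak m_i$. ∎

Formula (4) involves neither the ramification nor the torsion symbol, and depends on $q$ only modulo $\pi$. This is what makes a statement about all metrics possible.

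## 3. Ping-pong

**Lemma 3.** *Let $C\in\operatorname{Mat}_n(K^p)$ satisfy $\langle C\rangle=0$. If $n\ge3$, then $C=0$. If $n=2$, then some row of $C$ is zero.*

*Proof.* Put $Z=(C_{kj}/x_{kj})$, so that $\langle C\rangle=[x^{-1}q^{-1}Z]$. The hypothesis says that $Z(qx)^t$ is symmetric. In terms of columns,

$$\sum_jZ_j\wedge qx_j=0.\tag{5}$$

Suppose $n\ge3$. Fix $j$, and write $v=x_j$ and $c_k=C_{kj}$. Let $e_1,\dots,e_n$ be the standard basis. Differentiating (5) with respect to $v_m$ gives

$$c_mv_m^{-2}\,e_m\wedge qv=Z_j\wedge qe_m.\tag{6}$$

Assume $c_m\ne0$. Wedging (6) with $qe_m$ gives $e_m\wedge qv\wedge qe_m=0$. Since $qv$ is a generic vector and $n\ge3$, it follows that $qe_m=q_{mm}e_m$. For $k\ne m$, equation (6) now gives

$$\frac{v_k(qv)_k}{v_m^2}=-\frac{q_{mm}c_k}{c_m}\in K^p.$$

The linear form $(qv)_k$ is non-zero and does not involve $v_m$. So the left side has a pole of order exactly two along $v_m=0$, and cannot be a $p$-th power. Hence $C=0$.

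For $n=2$, put $t_j=x_{2j}/x_{1j}$. Then (5) reads

$$q_{12}(C_{11}+C_{12}-C_{21}-C_{22})+\sum_{j=1}^2\big(q_{22}C_{1j}t_j-q_{11}C_{2j}t_j^{-1}\big)=0.$$

The monomials $1,t_1^{\pm1},t_2^{\pm1}$ have distinct exponents modulo $p$, so they are linearly independent over $K^p$. By admissibility, $q_{11}$ or $q_{22}$ is non-zero in $\mathbb F$. Hence one row of $C$ vanishes. ∎

Let $W_0=\{\langle C\rangle:C\in\operatorname{Mat}_n(K^p)\}$. By (4), $W_0$ contains the image of every $T_a$.

Let $E_l=\sum_kx_{kl}\,\partial/\partial x_{kl}$ be the Euler operator of column $l$. If $[M]\in W_0$, then $\beta=M-M^t$ satisfies

$$E_l\beta_{kj}=-(\delta_{lk}+\delta_{lj})\beta_{kj}.\tag{7}$$

Indeed, $\beta$ depends only on $[M]$, so we may take $M=x^{-1}q^{-1}Z$ as above. Then $E_l$ multiplies row $k$ of $x^{-1}$ by $-\delta_{lk}$, and column $j$ of $Z$ by $-\delta_{lj}$. We say that $\beta_{kj}$ has *weight* $\{k,j\}$. Distinct two-element sets give distinct systems of eigenvalues.

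**Proposition 4.** *Let $(\alpha_a)_{a\in\mathfrak D}$ be a non-zero, finitely supported family in $W$. Let $s$ be the least degree in its support. Suppose that either*

*(i) exactly one $\alpha_a$ of degree $s$ is non-zero, or*

*(ii) every $\alpha_a$ of degree $s$ lies in $W_0$.*

*Then $\sum_aT_a\alpha_a\ne0$. In particular, each $T_a$ is injective.*

*Proof.* Suppose the sum is zero. Write $\alpha_{(r,i)}=[M_{r,i}]$ with $M_{r,i}\in\mathfrak m_i$, and put

$$C_r=\Big(qx\sum_iM_{r,i}\Big)\circ x.$$

By (4), $\langle\sum_rC_r^{(p^r)}\rangle=0$. By Lemma 3, row $k$ of $\sum_rC_r^{(p^r)}$ vanishes for every $k$ if $n\ge3$, and for some $k$ if $n=2$. Taking $p^s$-th roots shows that row $k$ of $C_s$ has entries in $K^p$.

The rows of each $M_{s,i}$ sum to zero, so

$$\sum_j(C_s)_{kj}/x_{kj}=0.$$

The functions $1/x_{kj}$ are linearly independent over $K^p$. Hence row $k$ of $C_s$ is zero. From now on write $M_i=M_{s,i}$.

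*The case $n=2$.* Row $i$ of $M_i$ is $(m_i,-m_i)$ for some $m_i\in K$, and the other row is zero. We have shown that

$$m_1(qx)_{k1}+m_2(qx)_{k2}=0.$$

This contradicts (i). Under (ii), formula (7) shows that $E_1$ kills the first term and multiplies the second by $-1$. Hence $m_1=m_2=0$, again a contradiction.

*The case $n\ge3$.* We have shown that $\sum_iM_i=0$, which contradicts (i). Assume (ii), and put $\beta_i=M_i-M_i^t$ and $S_i=M_i+M_i^t$.

The matrix $S_i$ is supported on row $i$ and column $i$. Since the rows of $M_i$ sum to zero,

$$(S_i)_{ki}=-\sum_j(\beta_i)_{kj}\qquad(k\ne i).$$

The $(k,i)$ entry of $\sum_lS_l=0$ therefore gives

$$\sum_j(\beta_i)_{kj}+\sum_j(\beta_k)_{ij}=0.$$

For $j\notin\{i,k\}$, the only term of weight $\{k,j\}$ is $(\beta_i)_{kj}$, so this term vanishes. Thus the submatrix of $M_i$ obtained by deleting row and column $i$ is zero. By the row sums, $M_i$ is supported on row $i$. Now $\sum_iM_i=0$ forces every $M_i$ to vanish, a contradiction. ∎

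## 4. Proof of Theorem A

For a word $w=\nabla_{a_1}\cdots\nabla_{a_m}$, put $T_w=T_{a_1}\cdots T_{a_m}$.

Let $f\notin\mathcal A^{SO(q)}$. By Lemma 1, the class of $df$ in $\Omega/\Omega'$ has the form $\pi^e\omega$, where $\omega$ has non-zero image $\alpha\in W$. For words of a common total degree and integers $n_w$, Lemma 2 gives

$$\sum n_ww(f)=0\ \Longrightarrow\ \sum n_w\epsilon_wT_w\alpha=0,\tag{8}$$

where $\epsilon_w\in\mathbb F^\times$ is the reduction of $(w(\pi)/\pi)^e$.

Let $w\ne w'$ be words with the same restriction to $O$. They have the same total degree. We claim that $w(f)\ne w'(f)$.

Each $\nabla_a$ is injective, because its reduction is. After cancelling common initial letters, we may therefore assume that $w=\nabla_au$ and $w'=\nabla_bu'$ with $a\ne b$. If $w(f)=w'(f)$, then (8) gives

$$T_a(T_u\alpha)-T_b(T_{u'}\alpha)=0,$$

and $T_u\alpha$ and $T_{u'}\alpha$ are non-zero. If $a$ and $b$ have different degrees, this contradicts Proposition 4(i). If they have the same degree, then $u$ and $u'$ are non-empty, since otherwise both are empty and $a=b$. Then $T_u\alpha$ and $T_{u'}\alpha$ lie in $W_0$, contradicting Proposition 4(ii). This proves the claim.

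Words with different restrictions to $O$ are certainly different maps, and $\mathcal A^{SO(q)}\neq\mathcal A$. So the monoid is free. Distinct ring endomorphisms of a domain are linearly independent, by Dedekind's lemma. This proves part 1.

Next suppose that $\mathcal R(a,b)f=0$ with $a\ne b$. Then (8) gives

$$\epsilon T_aT_b\alpha-\epsilon'T_bT_a\alpha-\epsilon T_{ab}\alpha+\epsilon'T_{ba}\alpha=0$$

with $\epsilon,\epsilon'\in\mathbb F^\times$. Here $ab$ and $ba$ are single letters, of degree larger than those of $a$ and $b$. Since $\mathbb F$ is perfect, the scalars can be moved inside the leftmost operators. The elements $T_b\alpha$ and $T_a\alpha$ are non-zero and lie in $W_0$, so this contradicts Proposition 4(ii). Hence $\ker\mathcal R(a,b)\subset\mathcal A^{SO(q)}$.

For the reverse inclusions, assume all $\lambda_s=1$. Let $w,w'$ have total degree $d$ and common restriction $\sigma$ to $O$. Both $w(x)$ and $w'(x)$ solve

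$$\Phi^t\sigma(q)\Phi=y^{(p^d)},$$

and they are congruent modulo $\pi$. At each point of $GL_n(O)$, their values therefore differ by left multiplication by an element of $SO(\sigma q)(O)$. We have $w(f)=f^\sigma(w(x))$, where $\sigma$ acts on coefficients, and similarly for $w'$. So $w$ and $w'$ agree on $\mathcal A^{SO(q)}$. In particular $\mathcal S(a,b)$ and $\mathcal R(a,b)$ vanish there. This proves part 2.

Finally, the $SO(q)$-invariant quadratic forms in the first column $x_1$ are the multiples of $x_1^tqx_1$. This proves part 3. ∎

**Example 5.** Let $n=2$ and $q_s=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and take zero torsion. Label $\mathfrak D$ so that $(2c,1)=(c,1)^2$. Here $y_{jj}=x_{1j}x_{2j}$.

The functions $x_{12},x_{22},y_{11},y_{12}$ are étale coordinates. Let $\nabla_{(s,1)}$ be the Frobenius lift raising each of them to the power $p^s$. Define $\nabla_{(s,2)}$ in the same way, with the columns exchanged. These lifts satisfy (1), and they satisfy (2) because $\Lambda_1e_2=e_2$ and $\Lambda_2e_1=e_1$. So they form the Levi-Civita connection, and $\nabla_{(c,1)}^2=\nabla_{(2c,1)}$.

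## 5. Proof of Theorem B

**Part 1.** Let $a_1,\dots,a_n$ be the elements of $\mathfrak D_c$. There is a non-trivial integer relation

$$\sum_{i<j}e_{ij}[a_i,a_j]=0\quad\text{in }\mathfrak d.$$

For $n=2$ this holds because $\mathfrak D$ is commutative [BM2, §2]. For $n\ge3$, the $\binom n2$ commutators lie in the sublattice of $\mathbb Z[\mathfrak D_{2c}]$ with coefficient sum zero. That sublattice has rank $n-1<\binom n2$.

Consider either of the two extensions, with lifts $\tilde a_i$ of degree $c$. The products $\tilde a_i\tilde a_j$ are linearly independent, by definition for $\kappa_{\mathfrak D}$ and by Theorem A for $\kappa_\nabla$. The ideal $\mathfrak n$ lies in degrees $\ge2c$, so $\mathfrak n^2$ lies in degrees $\ge4c$.

Evaluate the Lie cocycle on $\sum e_{ij}\,a_i\wedge a_j$. The result is $\sum e_{ij}[\tilde a_i,\tilde a_j]$, an element of $\mathfrak n/\mathfrak n^2$ of degree $2c$ and infinite order. On the same element, a coboundary

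$$(a,b)\mapsto a\cdot g(b)-b\cdot g(a)-g([a,b])$$

takes a value in degrees $\ge3c$. So no non-zero multiple of the cocycle is a coboundary. Since $h_\nabla$ maps to $\kappa_\nabla$, it also has infinite order.

**Part 2.** We follow [CQ]. Put

$$\omega(a_1,\dots,a_{2m})=\mathcal S(a_1,a_2)\cdots\mathcal S(a_{2m-1},a_{2m}).$$

Consider the elements $\omega(a_1,\dots,a_{2m})$ with $m\ge1$, and $\nabla_{a_0}\omega(a_1,\dots,a_{2m})$ with $m\ge0$, where all $a_j\in\mathfrak D$. Each equals the corresponding word plus shorter words. By Theorem A(1), they form a $\mathbb Z$-basis of $\mathfrak l$.

Direct expansion gives the Bianchi identity

$$\mathcal S(a_1,a_2)\nabla_{a_3}=\nabla_{a_1}\mathcal S(a_2,a_3)-\mathcal S(a_1a_2,a_3)+\mathcal S(a_1,a_2a_3).$$

Iterating it gives

$$\omega(a_1,\dots,a_{2m})\nabla_{a_{2m+1}}=\nabla_{a_1}\omega(a_2,\dots,a_{2m+1})+\sum_{j=1}^{2m}(-1)^j\omega(\dots,a_ja_{j+1},\dots).\tag{9}$$

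Let $J_m$ be the span of the basis elements with at least $m$ factors $\mathcal S$. By (9), $J_m$ is a two-sided ideal. We have $J_1=\mathfrak n$ and $J_mJ_1=J_{m+1}$, so $J_m=\mathfrak n^m$.

Thus $\mathfrak n^m/\mathfrak n^{m+1}$ is the free left module over the unital ring $\mathbb Z\oplus\mathfrak d$ on the elements $\omega(a_1,\dots,a_{2m})$. Left module maps to $V$ therefore correspond to arbitrary $2m$-cochains. By (9), such a map is also right linear exactly when the cochain is a Hochschild cocycle. ∎

## 6. Proof of Theorem C

Let $F=\operatorname{Frac}A$, and extend each $\phi_p$ to $R=F[[x-1]]$. Write $X=x^{(p)}$ and $\Phi=\phi_p(x)$. The defining equations of the Chern connection, which (3) solves, are

$$\phi_p(y)=\Phi^tq^{(p)}\Phi=y^{(p)},\tag{10}$$

$$X^tq^{(p)}\Phi=\Phi^tq^{(p)}X.\tag{11}$$

### 6.1. The flat cases

The case $n=1$ and the alternating case $n=2$ are proved in [BB]. Let $q$ be symmetric and antidiagonal of rank two. Put $\lambda_j=\Phi_{jj}/X_{jj}$. The diagonal entries of (10) give

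$$\Phi_{21}=2^{p-1}X_{21}/\lambda_1,\qquad\Phi_{12}=2^{p-1}X_{12}/\lambda_2.$$

Then (11) becomes

$$(\lambda_2-\lambda_1)\Big(X_{11}X_{22}-\frac{2^{p-1}X_{12}X_{21}}{\lambda_1\lambda_2}\Big)=0.$$

The second factor is a unit, so $\lambda_1=\lambda_2$. Thus $\phi_p$ raises each of $y_{11},y_{12},y_{22}$ and $x_{11}/x_{22}$ to the $p$-th power. These functions are coordinates at the identity, so the $\phi_p$ commute. (Accordingly, the range $n=2r\ge2$ printed in the triple-commutator theorem in the arXiv version of [BB] should read $n=2r\geq4$.)

From now on, assume that $n\ge3$, or that $n=2$ and $q$ is diagonal.

### 6.2. Leading terms

Define an involution $i\mapsto i'$ by $q_{ii'}\ne0$. Let $I\subset R$ be the ideal generated by the off-diagonal entries of $x$. Then $y_{ij}\in I$ for $j\ne i'$.

By (3), $\Phi$ is diagonal modulo $I^p$, and $\Phi\equiv X$ modulo $I$. Hence $\phi_p(I)\subset I^p$. So $\phi_p$ induces an endomorphism $\bar\phi_p$ of $\operatorname{gr}_IR$ that multiplies degrees by $p$.

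The ring $\operatorname{gr}_IR$ is a polynomial ring over $R/I$ in the variables

$$v_{ij}=q_{ii'}x_{ii}x_{i'j}\qquad(j\ne i').$$

The class of $y_{ij}$ in $I/I^2$ is $s_{ij}=v_{ij}+\varepsilon v_{ji}$. Modulo $I^{p+1}$, equations (10) and (11) give

$$\bar\phi_p(s_{ij})=s_{ij}^p,\qquad\bar\phi_p(v_{ij}-\varepsilon v_{ji})=v_{ij}^p-\varepsilon v_{ji}^p.$$

In particular, for $i\ne i'$, the element $\bar\phi_p(v_{ii})$ is $2^{p-1}v_{ii}^p$ if $\varepsilon=1$, and $v_{ii}^p$ if $\varepsilon=-1$.

Call $\{i,j\}$ an *edge* if $j\notin\{i,i'\}$. For an edge put $t_{ij}=v_{ij}/s_{ij}$, so that $t_{ji}=1-t_{ij}$. Then

$$\bar\phi_p(v_{ij})=v_{ij}^p+\tfrac12s_{ij}^pG(t_{ij}),\qquad G(t)=1-t^p-(1-t)^p.\tag{12}$$

Let $B$ be the polynomial ring over $R/I$ in the $s_{ij}$, for edges with $i<j$, and the $v_{ii}$, for $i\ne i'$. For an edge $e=\{i<j\}$ put $u_e=t_{ij}-\frac12$. Then $\operatorname{gr}_IR$ lies in the polynomial ring $B[(u_e)_e]$. The map $\bar\phi_p$ preserves $B$ and extends to this polynomial ring by

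$$u_e\mapsto\tfrac12\big((u_e+\tfrac12)^p+(u_e-\tfrac12)^p\big)=u_e^p+\frac{p(p-1)}8u_e^{p-2}+\cdots.\tag{13}$$

On $R/I=F[[\log x_{11},\dots,\log x_{nn}]]$, the map $\bar\phi_p$ is an automorphism. The formulas above then show that $\bar\phi_p$ is injective. Hence so is $\phi_p$.

### 6.3. The remaining directions

The leading terms do not detect non-commutativity in the following variables:

$$\rho_i=\log(x_{ii}/x_{i'i'})\quad(i<i'),\qquad z_i=x_{i'i}/x_{ii}\quad(\text{all }i,\text{ only when }\varepsilon=-1).$$

If any of these variables exists, our assumption forces $n\ge3$.

**Lemma 6.** *We have $\phi_p(\rho_i)=p\rho_i+\xi_i$ and $\phi_p(z_i)=z_i^p+\eta_i$ with $\xi_i,\eta_i\in I^{2p}$. The classes $\bar\xi_i\in I^{2p}/I^{2p+1}$ are linearly independent over $B$, and so are the classes $\bar\eta_i$.*

*Proof.* Let $i\ne i'$. Take $l=i'$, or take $l=i$ when $\varepsilon=-1$. Entry $(i,l)$ of (11) reads

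$$\sum_kq_{kk'}^p\big(X_{ki}\Phi_{k'l}-\Phi_{ki}X_{k'l}\big)=0.\tag{14}$$

For $k\notin\{i,i'\}$, the $k$-th term lies in $I^{2p}$. By (12), its class is a non-zero element of $B$ times $h(t_{k'i},t_{kl})$, where

$$h(t,t')=t^pG(t')-G(t)t'^p.$$

Take $l=i'$. The term $k=i$ of (14) is a unit times $1-\exp(\xi_i)$. The term $k=i'$ lies in $I^{2p+1}$, because $\bar\phi_p(v_{ii})/v_{ii}^p$ and $\bar\phi_p(v_{i'i'})/v_{i'i'}^p$ are the same constant. Therefore $\xi_i\in I^{2p}$, and

$$\bar\xi_i=\sum_{k\notin\{i,i'\}}b_{ik}\,h(t_{k'i},t_{ki'}),\qquad 0\ne b_{ik}\in B.$$

Take $l=i$ and $\varepsilon=-1$. The terms $k$ and $k'$ of (14) are equal, and the term $k=i$ is a unit times $\eta_i$. Therefore $\eta_i\in I^{2p}$, and

$$\bar\eta_i=\sum_{k<k',\ k\notin\{i,i'\}}b'_{ik}\,h(t_{k'i},t_{ki}),\qquad0\ne b'_{ik}\in B.$$

Among all the $\bar\eta_j$, exactly one term involves both edges $\{k',i\}$ and $\{k,i\}$. The mixed derivative $\partial_t\partial_{t'}h$ is non-zero, because $G'$ has degree $p-2$ and so is not proportional to $t^{p-1}$. Applying this mixed derivative to a $B$-linear relation shows that the coefficient of $\bar\eta_i$ is zero.

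Now suppose that $\sum\beta_j\bar\xi_j=0$ with $\beta_j\in B$. Fix $i<i'$, and choose $k\notin\{i,i'\}$ with $k'\le k$. Put $t=t_{k'i}$ and $t'=t_{ki'}$. The corresponding edges occur in one term of $\bar\xi_i$, in one term of $\bar\xi_{k'}$ if $k'<k$, and nowhere else. So for some $\beta\in B$, the expression

$$\beta_ib_{ik}\,h(t,t')+\beta\,h(1-t,1-t')$$

is independent of $t$ and $t'$. It vanishes when $t=t'$, so it is zero. Setting $t'=1$ gives $\beta_ib_{ik}G(t)=0$. Hence $\beta_i=0$. ∎

### 6.4. The equalizer of two words

Let $w\ne w'$ be words that are rearrangements of each other. By injectivity we may cancel their common initial letters. So assume that $w$ begins with $\phi_p$ and $w'$ with $\phi_\ell$, where $p<\ell$. Let $D$ be the product of the primes in $w$, counted with multiplicity. Then $D\ge p\ell>2p$.

By (10), $w$ and $w'$ agree on $F[[y-q]]$. The induced maps $\bar w$ and $\bar w'$ agree on $B$. Suppose that $w(f)=w'(f)$ with $f\in I^m$. We find $g\in F[[y-q]]$ such that $f-g\in I^{m+1}$.

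*Step 1: the class $\bar f\in I^m/I^{m+1}$ lies in $B$.* By (13),

$$\bar w(u_e)=u_e^D+\frac{D(p-1)}8u_e^{D-2}+\text{lower terms}.$$

The same formula holds for $\bar w'$, with $\ell$ in place of $p$.

Suppose that $\bar f$ has degree $d>0$ in the $u_e$, with top homogeneous part $Q$. The part of degree $dD-2$ of $\bar w\bar f-\bar w'\bar f=0$ is

$$\frac{D(p-\ell)}8\sum_eu_e^{D-2}\,(\partial Q/\partial u_e)^{\bar w}(u^D).$$

Here $\bar w$ acts on coefficients, and $u^D=(u_e^D)_e$. Distinct summands have no monomial in common, as one sees from the exponents modulo $D$. So every $\partial Q/\partial u_e$ vanishes, a contradiction.

The ring $R/I$ has formal coordinates $y_{ii'}-q_{ii'}$ for $i\le i'$, together with the $\rho_i$. Each $v_{ii}$ is a unit times the class of $y_{ii}$ if $\varepsilon=1$, or of $z_i$ if $\varepsilon=-1$. By Step 1 we can therefore write

$$f\equiv g(y,\rho,z)\pmod{I^{m+1}}.$$

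Here $g$ is a homogeneous polynomial of degree $m$ in the $z_i$ and the independent entries $y_{ij}$ with $j\ne i'$. Its coefficients are power series in the coordinates just listed. It follows that

$$w(g)-w'(g)\in I^{mD+D}.\tag{15}$$

*Step 2: $g$ does not involve $z$.* Write $w=\phi_pw_1$. By Lemma 6 and induction on the length,

$$w_1(\rho_i)\in(D/p)\rho_i+I^6,\qquad w_1(z_i)\in z_i^{D/p}+I^{D/p+3}.$$

Apply $\phi_p$, and argue in the same way for $w'$. Since $\ell>p$, we obtain

$$w(\rho_i)-w'(\rho_i)\equiv(D/p)\,\xi_i\pmod{I^{2p+1}},$$

$$w(z_i)-w'(z_i)\equiv(D/p)\,z_i^{D-p}\eta_i\pmod{I^{D+p+1}},$$

where $\xi_i$ and $\eta_i$ belong to the prime $p$. By Taylor's formula, the component of degree $mD+p$ in (15) gives

$$\sum_i\bar w\big(\overline{\partial g/\partial z_i}\big)\,\bar z_i^{\,D-p}\,\bar\eta_i=0.$$

The coefficients of the $\bar\eta_i$ lie in $B$. By Lemma 6 and the injectivity of $\bar w$, every $\partial g/\partial z_i$ is zero.

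*Step 3: $g$ does not involve $\rho$.* Now the component of degree $mD+2p$ in (15) gives

$$\sum_i\bar w\big(\overline{\partial g/\partial\rho_i}\big)\,\bar\xi_i=0.$$

By Lemma 6 again, every $\partial g/\partial\rho_i$ is zero.

So $g\in F[[y-q]]$, and $w$ and $w'$ agree on $f-g\in I^{m+1}$. Iterating and summing the resulting series shows that the equalizer of $w$ and $w'$ in $R$ is $F[[y-q]]$.

Since $2\in A^\times$, the independent entries of $y-q$ are part of a formal coordinate system over $A$. Hence $F[[y-q]]\cap A[[x-1]]=A[[y-q]]$, which is a proper subring of $A[[x-1]]$. This proves part 2.

Words that are not rearrangements of each other raise $y_{11'}$ to different powers. So all words define distinct endomorphisms of the domain $A[[x-1]]$, and by Dedekind's lemma they are linearly independent. The Lie algebra generated by the generators of a free associative ring is free. This proves part 1. ∎
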